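\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ball}{\mathcal B}
\begin{document}
\title{Stability of a CDW in a Quenched Random Field\\ against Large Dislocation Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using an exact representation of ground states by random spanning trees, we bound the energy of dislocation loops in a strongly pinned three-dimensional CDW at zero temperature. For every $\epsilon>0$, the relaxed energy of a loop differs from its elastic energy $E_0$ in a pure crystal by at most $\epsilon E_0$ plus a constant times its length. With probability tending to one, this holds simultaneously for all long loops, of any shape, near a given point. A finite core energy therefore makes all of them unfavorable, and the optimal loop of radius $R$ costs an energy of order $R\ln R$. This proves, for the lattice model considered, the stability criterion for the Bragg glass that Fisher obtained by approximate renormalization. Consequences for the analysis of x-ray line shapes are discussed.
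\end{abstract}
\maketitle

Quenched impurities act on the phase of an incommensurate charge-density wave (CDW) as a random field, and below four dimensions they destroy its long-range order \cite{imry,FLR}. The order that remains is usually calculated from a Hamiltonian for the phase alone. Brock {\em et al.}\ \cite{brock} used such a Hamiltonian, linearized in the pinning, to interpret x-ray line shapes of Ta-doped NbSe$_3$. They needed two lengths: a phase correlation length $\ell\approx3000$~\AA, and a much shorter length which they related to the amplitude coherence length $\xi\approx34$~\AA. Theories that keep the periodicity of the pinning predict that correlations beyond $\ell$ decay as a power of the distance \cite{bragg,rosso}. This state is called the Bragg glass, and x-ray signatures of it have been reported \cite{mallayya}.

All of these analyses assume that the phase is single valued on large scales. The assumption fails if large dislocation loops, on which the amplitude vanishes, lower the energy. In two dimensions dislocations are indeed found to proliferate \cite{zeng,pfeiffer}. In three dimensions the balance is delicate. A loop of radius $R$ costs an elastic energy of order $R\ln R$ and is expected to gain an energy of order $R$ from the disorder, but it can gain again by changing its shape on each of $\ln R$ smaller scales. Scaling and variational arguments favor stability \cite{layers}. The most complete analysis is that of Fisher \cite{fisher}. He assumed scaling laws for domain wall energies and concluded, by an approximate renormalization, that optimized loops cost positive energy when the core energy is large. Simulations have given support to this picture \cite{gingras,mcnamara}, and have also questioned it \cite{garanin}. The rigorous results known to us bound the magnetization \cite{dario} or the roughness in the absence of dislocations \cite{dembin}. The energy fluctuations are bounded there by the square root of the volume, $R^{3/2}$, which is far too large to decide the question.

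In this paper we prove Fisher's stability criterion for a standard lattice model, with no scaling hypothesis and no restriction on the shape of the loop. We first express the ground state through a uniform spanning tree and derive a concentration inequality for energy differences. We then show that a loop of given elastic energy is nearly straight on most scales, and use this to sum over all shapes. We close with the consequences for line shapes and the limits of the result.

The model is the strong pinning, or random substrate, model \cite{pfeiffer} on the sites of $\Z^3$ in the box $[-L,L]^3$. The phase $h_x$, in units of $2\pi$, is restricted to $\beta_x+\Z$, where the $\beta_x$ are independent and uniform on $[0,1)$. Outside the box $h=\beta=0$. A dislocation loop $\Gamma$ is any closed path on the dual lattice, and $|\Gamma|$ is its number of steps. It may be knotted and may cross or retrace itself. Let $n$ be a finitely supported integer field on the bonds with $\mathrm{curl}\,n=\Gamma$. The energy after complete relaxation of the phase is
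\begin{equation}
E(\Gamma)=\min_h\tfrac12\|\nabla h+n\|^2,\qquad \Delta E(\Gamma)=E(\Gamma)-E(\emptyset),
\end{equation}
where $\|\cdot\|^2$ is the sum of squares over bonds. In an infinite pure crystal the loop has the divergence-free strain field $B=n-\nabla\chi$, with $\chi=O(|x|^{-2})$, and the energy $E_0(\Gamma)=\frac12\|B\|^2$.

Our result is the following. {\em For every $\epsilon>0$ there is a constant $C_\epsilon$ such that, for all $N'\ge N\ge2$,}
\begin{multline}
\limsup_{L\to\infty}P\Big[\,|\Delta E(\Gamma)-E_0(\Gamma)|>\epsilon E_0(\Gamma)+C_\epsilon|\Gamma|\ \text{ for some $\Gamma$ with}\\
N\le|\Gamma|\le N',\ \ \mathrm{dist}(0,\Gamma)\le|\Gamma|\,\Big]\le C_\epsilon\,e^{-(\ln N)^{1/11}} .
\label{main}
\end{multline}
The bound does not depend on $N'$. Thus a core energy greater than $C_{1/2}$ per unit length makes long loops of every size and shape unfavorable.

In the proof, $\langle\cdot\rangle$ denotes expectation. The letters $C$ and $c$ denote positive absolute constants, and $\lesssim$ means inequality up to such a constant.

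We begin by making the problem convex, as in minimum cost flow algorithms \cite{pfeiffer}. Let $\{t\}$ be the fractional part of $t$, and put $S(t)=\frac12\{t\}(1-\{t\})$ and $s(t)=S'(t)=\frac12-\{t\}$. For a real bond field $a$ define
\begin{equation}
F(a)=\min_\psi\sum_e\Big[\tfrac12(\nabla\psi)_e^2+S\big((\nabla\psi+a-\nabla\beta)_e\big)\Big],\qquad X(a)=F(a)-\langle F(a)\rangle ,
\label{F}
\end{equation}
where $\psi$ is real and vanishes outside the box. Each term is convex and piecewise linear in $\nabla\psi$.

Write $Q(\beta)=E(\emptyset)$. Taking $\psi=h$ gives $F(0)\le Q(\beta)$. Conversely, round $\psi$ to $h=\beta+\lfloor\psi-\beta+t\rfloor$ with a single uniform $t\in[0,1)$. Each $(\nabla h)_e$ has mean $(\nabla\psi)_e$ and variance $2S((\nabla\psi-\nabla\beta)_e)$, so $F(0)=Q(\beta)$. By periodicity, $F(n-\nabla\eta)=Q(\beta+\eta)$ for any $\eta$ that vanishes outside the box, and the mean of this quantity does not depend on $\eta$. Choose $\eta=\chi_L$ so that $B_L=n-\nabla\chi_L$ is divergence free in the box. Then $B_L$ is orthogonal to gradients, and
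\begin{equation}
\Delta E(\Gamma)=\tfrac12\|B_L\|^2+Q(\beta+\chi_L)-Q(\beta)=\tfrac12\|B_L\|^2+X(B_L)-X(0).
\label{tilt}
\end{equation}
This is the statistical symmetry used in Ref.~\cite{fisher}.

The distribution of the gradient $\tau_e=\partial F/\partial a_e$ can be found exactly. Identify the exterior $K_0$ of the box to a single root vertex. For a spanning tree $T$ and a bond $e\notin T$, let $\gamma_e$ be the cycle that $e$ closes, oriented along $e$. Write $a(\gamma)$ for the line integral of $a$ along $\gamma$. If no cycle has integer $a(\gamma)$, then $\tau$ has the following distribution:
\begin{equation}
\begin{gathered}
T\text{ is a uniform spanning tree},\qquad \tau_e=s(a(\gamma_e))\ \text{ for }e\notin T,\\
\tau_e\text{ are independent and uniform on }(-\tfrac12,\tfrac12)\ \text{ for }e\in T .
\end{gathered}
\label{law}
\end{equation}
This is a form of the tiling of a zonotope by spanning trees \cite{tiling}.

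To verify it, take any such pair $(T,\tau)$. Define $\psi$ by $\mathrm{div}(\nabla\psi+\tau)=0$, and define $\beta$ by $\nabla\psi+a-\nabla\beta=0$ on $T$. Off $T$ the same combination equals $a(\gamma_e)$. Hence $\nabla\psi+\tau$ is a divergence-free subgradient of the terms in Eq.~(\ref{F}), and $\psi$ is a minimizer. It is the only minimizer, because on $T$ the subgradient lies strictly between the two one-sided slopes. The construction is stable under small changes of $a$ at fixed $\beta$, and differentiation gives $\partial F/\partial a=\tau$.

Now $\beta$ mod 1 determines $\psi$. It then determines $T$, as the set of bonds where $\nabla\psi+a-\nabla\beta$ is an integer, and finally $\tau$. So the map from $(T,\tau)$ to $\beta$ mod 1 is one to one. The map from $\tau|_T$ to $\mathrm{div}\,\tau$ is unimodular, so each tree covers a volume $1/\det(-\Delta)$. By the matrix-tree theorem these volumes add up to one. This proves Eq.~(\ref{law}).

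We next state the concentration inequality. A {\em cell} is a cube of a dyadic partition of $\Z^3$, and $\lambda b$ is the concentric dilation of the cell $b$ by a factor $\lambda$. A {\em bump of size $u$} on a cell $b$ of side $r$ is a bond field $g$ supported in $2b$ with $|g|\le u/r^2$ and $|\nabla g|\le u/r^3$. Let $g=\sum_bg_b$ be a sum of bumps of sizes $u_b$ on cells of side $r$, supported in $|x|\le L/4$. Let $A$ be a power of two with $Ar\le L/100$. Then, for every $a$,
\begin{equation}
\ln\big\langle e^{X(a+g)-X(a)}\big\rangle\lesssim\delta(A)\sum_bu_b+A^6\sum_bu_b^2,\qquad \delta(A)=e^{-c\sqrt{\ln A}} .
\label{conc}
\end{equation}
A strain of order $1/r$ on one cell has $u\sim r$, so its energy fluctuates by $O(r)$ rather than $O(r^{3/2})$.

The difference $F(a+g)-F(a)$ is the integral of $Y(g)=\sum_eg_e\tau_e$ along the segment from $a$ to $a+g$. By Jensen's inequality and continuity in $a$, it suffices to prove the bound (\ref{conc}) for $Y-\langle Y\rangle$ under the distribution (\ref{law}).

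We use the following standard facts \cite{wilson,LP,LL}. Let $G^K$ be the inverse of $-\Delta$ with zero boundary values on $K$, let $G$ be the Green function of $\Z^3$, and let $\LE$ denote chronological loop erasure.

({\em i\/}) The tree can be grown from the root by running random walks until they hit the current subtree $K$ and adding their loop erasures. Each starting point may depend on $K$. Given $K$, the rest is a uniform spanning tree of the graph with $K$ identified to a point.

({\em ii\/}) The loop erasure of a walk stopped on $K$ equals a given path $\gamma$ with probability $\det G^K_\gamma$, the minor on the sites of $\gamma$ outside $K$. For $K\supset K_0$ disjoint from $\gamma$, $-\ln(\det G^K_\gamma/\det G^{K_0}_\gamma)$ is the measure of the random walk loops in the box that meet both $\gamma$ and $K$. It is $O(\rho/d)$ if $\gamma$ has diameter $\rho$ and lies at distance $d\ge C\rho$ from $K$.

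({\em iii\/}) The bonds of the tree are negatively associated \cite{feder}. That is, for nonnegative functions of disjoint sets of bonds, all increasing or all decreasing, the mean of the product is at most the product of the means.

We also use the usual estimates of hitting probabilities in terms of capacity.

Consider the mean $M_K(g)$ of $Y(g)$ given a subtree $K$. A cycle $\gamma_e$ either avoids $K$, or consists of a path in $K$ and one arc outside $K$. If $\gamma$ avoids $K$ and $e\in\gamma$, the probability that $\gamma_e=\gamma$ does not depend on $e$. By the matrix-tree theorem it is
\[
\mu_K(\gamma)=\cp_K(\gamma)\det G^K_\gamma ,
\]
where $\cp_K(\gamma)$ is the conductance between $\gamma$ and $K$. As a minor of the transfer current matrix \cite{LP}, it decreases when $K$ grows. We set $\mu=\mu_{K_0}$, and $\mu_K(\gamma)=0$ if $\gamma$ meets $K$.

The corresponding weight of an arc is $\det G^K_\gamma$. By ({\em ii\/}), oriented arcs are therefore the loop erasures of walks $\omega$ from $K$ to $K$ under the excursion measure $\nu_K$. This measure gives unit mass to each possible first step, after which $\omega$ is a random walk stopped on $K$. Summing over the choice of $e$ on each cycle or arc gives
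\begin{equation}
\Big|M_K(g)-\sum_\gamma\mu_K(\gamma)\,g(\gamma)\,s(a(\gamma))\Big|\le I_K(g)\equiv\int|g(\LE\,\omega)|\,d\nu_K(\omega).
\label{mean}
\end{equation}
Only line integrals of $g$ appear here, and they are much smaller than the sum of $|g_e|$ along a fractal path.

These weights obey a sum rule (compare Ref.~\cite{kassel}). For every bond field $f$,
\begin{equation}
\sum_\gamma\mu_K(\gamma)f(\gamma)^2+\tfrac12\int f(\LE\,\omega)^2d\nu_K\le\|f\|^2 .
\label{sum}
\end{equation}
Indeed, the left side is the mean of $\sum_{e\notin T}f_ef(\gamma_e)$ in the graph with $K$ identified. It depends only on the divergence-free part of $f$. For divergence-free $f$ the last sum equals $\|f\|^2$ for every tree.

For any cell $q$ of side $\rho$ they also obey
\begin{equation}
\mu\{\gamma:\ \gamma\text{ meets }q,\ \mathrm{diam}\,\gamma\ge\rho\}\lesssim\rho .
\label{mass}
\end{equation}
For bounded $\rho$ this holds because the cycles through one bond have total weight at most one. In general, ({\em ii\/}) shows that the mean number of times a walk erases an oriented cycle $\gamma$ is $\det G^{K_0}_\gamma$ times the probability that it hits $\gamma$. Under $\nu_{K_0}$ this mean is $\mu(\gamma)$. Cut the walk into successive pieces of diameter about $\rho/10$. An erased cycle counted in Eq.~(\ref{mass}) uses bonds from at least three pieces that meet $2q$. It therefore removes all the surviving bonds of the middle one, which can happen only once for each piece. The excursions that reach $3q$ have mass $O(\rho)$, and each has on average $O(1)$ pieces meeting $2q$. Equation~(\ref{mass}) follows.

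We can now bound the effect of $K$ on a bump $g$ of size $u$ on a cell $b$ of side $r$. Let $K^*=K\cup(5b)^c$, and let $N_\rho$ be the number of cells of side $\rho$ that meet $K\cap4b$. Define
\[
W_b(K)=1+r^{-2}\sum_{z\in4b}\big[G(z,z)-G^{K^*}(z,z)\big]+\sum_{\rho\le r}(\rho/r)^3N_\rho .
\]
Here and below, sums over lengths are dyadic. The quantity $W_b(K)$ is an increasing function of $K\cap5b$. We claim that
\begin{equation}
\sum_\gamma(\mu-\mu_K)(\gamma)\,|g(\gamma)|+I_K(g)\lesssim u\,W_b(K).
\label{local}
\end{equation}

By Eqs.~(\ref{sum}) and (\ref{mass}) and the Schwarz inequality, cycles of diameter greater than $r$ contribute at most $C\sqrt r\,\|g\|\lesssim u$. For cycles of diameter about $\rho\le r$ that meet a cell $q$ of side $\rho$, we may subtract from $g$ its value at the center of $q$. The same inequalities then bound $\sum\mu|g(\gamma)|$ by $Cu(\rho/r)^3$. Since $\cp_K$ increases with $K$, fact ({\em ii\/}) gives $1-\mu_K/\mu\lesssim\rho/d$ for these cycles, where $d=\rho+\min[r,\mathrm{dist}(q,K)]$. For $d\le r/4$, there are $O(N_dd^3/\rho^3)$ cells $q$ with this order of $d$. Summing over $\rho\le d$ gives $Cu[1+\sum_d(d/r)^3N_d]$, as required.

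The excursions that meet $2b$ and are not contained in $3b$ have mass $O(r)$, the conductance of the shell between these cubes. By Eq.~(\ref{sum}) they contribute $O(u)$ to $I_K$. To treat the others, let $V$ be the $\nu_{K^*}$ integral of the end-to-end distance of excursions that start in $K\cap3b$. Let $H(z,y)$ be the probability that a walk from $z$ first hits $K^*$ at $y$. Summing the drift of $|\omega_t-\omega_0|$ and using $\Delta|x|\lesssim G(0,x)$, we obtain
\[
V\lesssim\sum_{z\in5b}\ \sum_{y\in K\cap3b}H(z,y)G(y,z)\lesssim r^2W_b(K).
\]
The last step uses $\sum_yH(z,y)G(y,z)=G(z,z)-G^{K^*}(z,z)$ for $z\in4b$, and $G(y,z)\lesssim1/r$ otherwise.

By Doob's inequality, the excursions of diameter about $\rho$ have mass $O(V/\rho)$. For each of them, split $g$ into its value at the center of the starting cell of side $\rho$ and a remainder of order $u\rho/r^3$. The constant parts contribute $O(uV/r^2)$. By Eq.~(\ref{sum}), applied cell by cell, and the Schwarz inequality, the remainders contribute at most
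\[
C\sum_{\rho\lesssim r}(V/\rho)^{1/2}\,(u\rho/r^3)\,r^{3/2}\lesssim u\sqrt V/r .
\]
This proves Eq.~(\ref{local}).

To control $W_b$ we need to know that loop-erased walks are easily hit. Let $\ball_\rho$ be a ball of radius $\rho$. Take any path in $\ball_\rho$ and continue it by a random walk $\omega$ until it leaves $\ball_{4\rho}$. Let $\pi$ be the initial segment of the loop erasure that precedes its first exit from $\ball_{2\rho}$. Then
\begin{equation}
P[\cp(\pi)\ge c\rho]\ge c .
\label{hit}
\end{equation}
The segment $\pi$ survives any continuation of the walk that does not return to $\ball_{2\rho}$.

The proof is the argument of Lyons, Peres, and Schramm \cite{LPS}. Start an independent walk $\omega'$ at a uniform point of $\ball_\rho$, and stop it on leaving $\ball_{4\rho}$. Count the pairs of times with $\omega_t=\omega'_{t'}$ and with $t$ before the exit of $\omega$ from $\ball_{2\rho}$. Since $G(0,x)\asymp1/(1+|x|)$, this count has mean at least $c\rho$ and second moment $O(\rho^2)$. Given such a coincidence, the two futures are exchangeable. With probability at least $\frac12$, the earliest point of the current loop erasure that is hit by the future of $\omega'$ comes no later than the earliest point hit by the future of $\omega$. That point then belongs to $\pi$. The second moment method, applied to the pairs with this property, shows that $\omega'$ hits $\pi$ with probability at least $c$. Given $\pi$, this probability is $O(\cp(\pi)/\rho)$, and Eq.~(\ref{hit}) follows.

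Let $K_b$ be the union of the tree paths to the root from all sites outside $10b$, and put $W_b=W_b(K_b)$. A site of $10b$ belongs to $K_b$ exactly when it lies on a path of the tree that joins two outside sites through $10b$. Hence $K_b\cap10b$ and $W_b$ are increasing functions of the bonds touching $10b$. We claim that
\begin{equation}
\langle e^{cW_b}\rangle\le C,\qquad P[K_b\text{ meets a given cube of side $\rho$ in }4b]\lesssim\rho/r .
\label{moment}
\end{equation}

The set $K_b\cap10b$ is contained in the union of the paths to the root from the outer boundary $\Sigma$ of $10b$. We grow these paths from successively finer nets, in the manner of Ref.~\cite{schramm}. Call a cell $q$ of side $\rho$ thick if $\cp(K\cap3q)\ge c_0\rho$. If $q$ is not thick, a walk from a uniform point of $q$ hits $K\cap3q$ with probability $O(c_0)$. For small $c_0$, Eq.~(\ref{hit}) and transience show that this walk makes $q$ thick with probability at least $c$.

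At stage $j=1,2,\dots$, run such walks until every cell of side $2^{-j}r$ within a distance $2^{-j/2}r$ of $\Sigma$ is thick. There are $O(8^j)$ such cells, and the number of walks needed for each has a geometric tail. When the side reaches one, finish with a walk from each site of $\Sigma$. To reach $5b$, a walk of stage $j$ must cross $c2^{j/2}$ layers of thick cells of the preceding stage. This has conditional probability at most $p_j=C\exp(-c2^{j/2})$. The mean number of walks that reach $5b$ is thus $O(1)$. Each hits the given cube with probability $O(\rho/r)$, which is the second claim.

For the first claim, assign to each walk a score. The score is $r^{-2}$ times its number of visits to $4b$, plus $\sum_\rho(\rho/r)^3$ times the number of cells of side $\rho$ that it meets in $4b$. This score is subadditive in time, and has bounded increments and bounded mean from every starting point. It therefore has an exponential tail. For small $c$, each cell of stage $j$ multiplies the exponential moment of the total score by at most $1+Cp_j$, and the product converges. Next, differentiate ({\em ii\/}) with respect to a killing rate at $z$. This shows that, given its loop erasure $\gamma$, a walk visits $z$ on average $6[G^K(z,z)-G^{K\cup\gamma}(z,z)]$ times. These differences telescope. Also $G-G^{K^*}\le G^{K_0}-G^K+C/r$ on the diagonal in $4b$. So $W_b$ is at most a constant plus the conditional mean of the total score, and Jensen's inequality completes the proof of Eq.~(\ref{moment}).

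We need one further estimate, which says that a distant subtree has little effect. If $g$ is a bump of size $u$ on $b$, then
\begin{equation}
K\cap Db=\emptyset\quad\Longrightarrow\quad I_K(g)\lesssim\delta(D)\,u .
\label{far}
\end{equation}
Related estimates for a single loop-erased walk appear in Ref.~\cite{sapo}. We may assume that $D$ is large. Put $\alpha=\exp\sqrt{\ln D}$ and $\rho_j=2r\alpha^j$ for $0\le j\le j_*=\lfloor\sqrt{\ln D}\rfloor-1$. Balls are centered on $b$. The excursions that reach $\ball_{\rho_0}$ have mass $O(r)$. Let $\gamma$ be the loop erasure at the first arrival. The weight in ({\em ii\/}) is reversible, so $\gamma$ can be generated by a walk running outward from $\ball_{\rho_0}$ to $K$. After it leaves $\ball_{2\rho_0}$, the measure of this walk is dominated by that of a free walk, with total mass $O(r)$.

Except with probability $O(j_*/\alpha)$, there is no $j<j_*$ for which the outward walk returns to $\ball_{2\rho_j}$ after leaving $\ball_{\rho_{j+1}}$. For each $j$, with conditional probability at least $c$, the event (\ref{hit}) occurs at radius $\rho_j$ and the walk goes on to radius $\rho_{j+1}$ without returning to $\ball_{2\rho_j}$. A ball of radius $c'\rho_j$ has capacity $O(c'\rho_j)$. So, outside a further probability $e^{-cj_*}$, the path $\gamma$ has capacity at least $c\rho_j$ in the shell $c'\rho_j\le|x|\le2\rho_j$ for $cj_*$ values of $j\ge3$. These portions belong to the part $\gamma'$ of $\gamma$ that runs from $K$ to the first entrance into $\ball_{\rho_1}$.

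The remainder of the excursion must cross all these shells, and it misses $\gamma'$ with probability at most $e^{-cj_*}$. When it first hits $\gamma'$, all its visits to $\ball_{\rho_0}$ are erased. It then returns there with probability $O(1/\alpha)$. Hence the excursions whose loop erasures meet $2b$ have mass $O(re^{-cj_*})$. Equation~(\ref{sum}) and the Schwarz inequality give Eq.~(\ref{far}).

We now prove Eq.~(\ref{conc}). Write $M_b=M_{K_b}$. Since $\langle Y\rangle=M_{K_0}$, Eqs.~(\ref{mean}) and (\ref{local}) give $|M_b(f)-\langle Y(f)\rangle|\lesssim uW_b$ for a bump $f$ of size $u$ on $b$. We show first that
\begin{equation}
\ln\Big\langle\exp\Big[Y(g)-\sum_bM_b(g_b)\Big]\Big\rangle\lesssim\sum_bu_b^2\qquad\text{if all }u_b\le c .
\label{fine}
\end{equation}
At each scale $\rho<r$ take a smooth partition of unity $\theta_q$, with $\theta_q$ supported in $2q$. The fields $g_q=\theta_qg$ are bumps, with $u_q\lesssim(\rho/r)^2\max u_b$ and $\sum_qu_q^2\lesssim(\rho/r)\sum_bu_b^2$. The exponent in Eq.~(\ref{fine}) is the telescoping sum, over all cells $q$ of side $\rho\le r$, of
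\[
Z_q=\sum_{q'}M_{q'}(\theta_{q'}g_q)-M_q(g_q).
\]
Here $q'$ has side $\rho/2$, and for $\rho=1$ the sum over $q'$ is replaced by $Y(g_q)$. Only cells with $10q'\subset10q$ contribute. Thus $Z_q$ has mean zero given $K_q$, and $|Z_q|\lesssim u_q\widetilde W_q$, where $\widetilde W_q=W_q+\sum_{q'}W_{q'}$.

Divide the cells of side $\rho$ into a bounded number of classes, within which the cubes $10q$ are separated. For one class, condition on the paths to the root from all sites outside these cubes. The $Z_q$ are then independent and centered. Expanding the exponentials, and then using ({\em iii\/}) and Eq.~(\ref{moment}), we find for $\lambda u_q\le c$
\[
\big\langle e^{\lambda\sum_qZ_q}\big\rangle\le\Big\langle\prod_q\big(1+C\lambda^2u_q^2\widetilde W_q^2e^{C\lambda u_q\widetilde W_q}\big)\Big\rangle\le e^{C\lambda^2\sum_qu_q^2}.
\]
H\"older's inequality over classes and scales, with weights proportional to $(\rho/r)^{1/2}$, gives Eq.~(\ref{fine}).

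Next suppose that all $u_b\le cA^{-3}$. Group the cells into larger cells $\hat b$ of side $Ar$. The field $g_{\hat b}=\sum_{b\subset\hat b}g_b$ is a bump of size $u_{\hat b}=CA^3\max_{b\subset\hat b}u_b$. Equation~(\ref{fine}) at scale $Ar$ controls $Y(g)-\sum M_{\hat b}(g_{\hat b})$ at a cost $CA^6\sum u_b^2$.

It remains to treat $M_{\hat b}(g_{\hat b})$. Separate the cycles in Eq.~(\ref{mean}) according to the sign of their contribution. The cycle sum is then a constant plus the difference of two increasing functions of the bonds touching $10\hat b$. By Eq.~(\ref{local}), each is $O(u_{\hat b}W_{\hat b})$. Since $K_{\hat b}\subset K_b$, Eqs.~(\ref{local}) and (\ref{far}) bound the remaining part by a third increasing function,
\[
\Psi_{\hat b}=C\sum_{b\subset\hat b}u_b\Big[\delta(\sqrt A)+W_b\,\mathbf 1\{K_{\hat b}\text{ meets }\sqrt A\,b\}\Big].
\]
By Eq.~(\ref{moment}) and the Schwarz inequality, $\langle\Psi_{\hat b}\rangle\lesssim\delta(A)\sum_{b\subset\hat b}u_b$, after the constant in $\delta$ is reduced. Therefore $M_{\hat b}-\langle M_{\hat b}\rangle$ is at most $2\langle\Psi_{\hat b}\rangle$ plus three centered monotone functions, each with an exponential tail on the scale $u_{\hat b}$. Applying ({\em iii\/}) to each of the three, class by class, proves Eq.~(\ref{conc}) in this case.

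Finally, separate the bumps with $u_b>cA^{-3}$ by the Schwarz inequality. For each, choose $j$ with $2^j\approx C(1+u_b)$, and cut it into $O(8^j)$ bumps of side $2^{-j}r$ and size $O(4^{-j}u_b)$. Use H\"older's inequality with weights proportional to $2^{-j}$, and apply the case just proved with $A=1$. The cost of the bump is $O(2^ju_b)=O(A^3u_b^2)$. If $2^j>r$, the trivial bound $|Y(g_b)|\lesssim ru_b$ gives the same cost. This completes the proof of Eq.~(\ref{conc}).

We turn to the geometry of a loop with $N/2<|\Gamma|\le N$ and $\mathrm{dist}(0,\Gamma)\le N$, where $N$ is large. We resolve its strain field into scales $r_k=2^k$ \cite{frazier}. For $k\ge0$, choose smooth, real, even multipliers with $\sum_k\hat\varphi_k(p)^2=1$ for $p\ne0$, supported where $c/r_k\le|p|_\infty\le\pi/r_k$. For $k\ge1$ they are dilates of a single function. For $x\in r_k\Z^3$ put $y_k(x)=r_k^2(\varphi_k*B)(x)$, where $x$ also labels the Cartesian component. The sampling theorem gives
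\begin{equation}
B=\sum_{k,x}y_k(x)\,r_k\varphi_k(\cdot-x),\qquad 2E_0=\sum_k\|y_k\|^2/r_k .
\label{frame}
\end{equation}
Since $B$ is given by the Biot--Savart law, $y_k(x)$ is the line integral around $\Gamma$ of a band-limited vector field. This field is $O(1)$, its derivatives are $O(1/r_k)$, and both decay rapidly beyond a distance $r_k$ from $x$. The integral makes sense for any union of closed curves in space. Writing $\|\cdot\|_1$ for the sum of absolute values, we have
\begin{equation}
\|y_k(\Gamma)\|_1\lesssim|\Gamma|,\qquad\|y_k(\Gamma)-y_k(\Gamma')\|_1\lesssim\mathcal A/r_k
\label{stokes}
\end{equation}
whenever $\Gamma-\Gamma'$ bounds a surface of area $\mathcal A$.

The elastic energy limits the coarse-grained length of the loop, as in the Jacobian estimates of Ginzburg--Landau theory \cite{jerrard}. Lay down a grid of cubes of side $R$, with uniformly random position and orientation. Replace each passage of $\Gamma$ between two cubes by the segment joining their centers, and cancel opposite segments. The result $\Gamma_R$ is a union of closed curves, with mean length
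\[
\lambda(R)=3R^{-2}\int d^3z\ \overline{|\mathrm{lk}_R(z)|}.
\]
Here $\mathrm{lk}_R(z)$ is the net number of times that $\Gamma$ crosses a square of side $R$ centered at $z$, and the bar averages over orientations. A square of side $2R$ consists of four squares of side $R$, so $\lambda(2R)\le\lambda(R)$.

Because $\mathrm{lk}_R$ is an integer, $|\mathrm{lk}_R|\le\mathrm{lk}_R^2$, and we can use Parseval's identity. Let $\vartheta$ be the angle between the wave vector $p$ and the normal to the square. The squared form factor of the square, averaged over rotations in its plane, is at most $CR^4(1+R|p|\sin\vartheta)^{-3}$. The Fourier transform $\hat\Gamma(p)$ of the line current is transverse, which supplies a factor $\sin^2\vartheta$. The average over $\vartheta$ is therefore at most $CR^4(1+R|p|)^{-3}$, and
\[
\sum_{R\ge1}\lambda(R)\lesssim\int d^3p\,\frac{|\hat\Gamma(p)|^2}{|p|^2(1+|p|)}\lesssim E_0 .
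\]
In the last step we use $|\hat\Gamma|\lesssim|p||\hat B|$ in the first Brillouin zone. The sum over the other zones converges because of the form factor of a lattice bond. Since $\lambda$ decreases,
\begin{equation}
\lambda(R)\lesssim E_0/\ln(2R).
\label{length}
\end{equation}
The mean number of passages between cubes is $O(N/R)$. We can therefore fix a grid for which $|\Gamma_R|\lesssim\min[N,E_0/\ln(2R)]$ and $\Gamma-\Gamma_R$ bounds an area $O(NR)$. The surface is obtained by joining the points of $\Gamma$ to the centers of their cubes.

A curve of finite length is nearly straight on most scales, a fact that also underlies Ref.~\cite{shor}. Let $J$ be a power of two, take $R=2^{J/2}$, and consider the scales $J\le k<2J$. Parametrize a component of $\Gamma_R$, of length $l$, by arc length, and keep it at its starting point for parameters beyond $l$. For a dyadic parameter interval $I$, let $d_I$ be the distance between the curve and its chord at the midpoint of $I$. Orthogonality of the Haar functions gives $\sum_Id_I^2/|I|\lesssim l$. At most $Cl/|I|$ intervals of each length have $d_I\neq0$. The sums $d(\rho)=\sum_{|I|=\rho}d_I$ therefore obey $\sum_\rho d(\rho)^2\lesssim l^2$.

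Inscribe in each component a polygon with a dyadic parameter step $\rho_k\approx J^{1/4}r_k$. A component shorter than this step is dropped. The area between the component and its polygon is at most $\sum_{\rho\le\rho_k}\rho\,d(\rho)$. After division by $r_k$, its sum over the $J$ values of $k$ is $O(J^{3/4}l)$, by the Schwarz inequality. Round the vertices to a grid of spacing $r_k/J$, which adds an area $O(lr_k/J)$.

Let $\sigma_k\lesssim|\Gamma_R|/\rho_k$ be the total number of segments, let $\bar y_k$ be the coefficients of these polygons, and let $\mathcal R_k=\|y_k-\bar y_k\|_1$. Equations~(\ref{stokes}) and (\ref{length}) give
\begin{equation}
\sum_{J\le k<2J}(\mathcal R_k+r_k\sigma_k)\lesssim J^{-1/4}(E_0+N),\qquad\sum_{J\le k<2J}\|y_k\|_1\lesssim E_0+N .
\label{poly}
\end{equation}
We use polygons only for $k\ge J_0$, where $J_0$ is a large power of two. For $k<J_0$ we set $\bar y_k=0$ and $\sigma_k=0$, so that $\mathcal R_k=\|y_k\|_1\lesssim N$.

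We also need a rough record of where the loop lies. Put $\kappa_k=\max(k,0)+2$ and $\Lambda_k=\kappa_k^{10}r_k$. If $\Lambda_k\le N$, mark the points of $\Gamma$ at multiples of the arc length $\Lambda_k$, and round them to points $z_i$ of $\Lambda_k\Z^3$. There are at most $e^{CN/\Lambda_k}$ such {\em skeletons}. Each gives a bound
\[
|y_k(x)|\le v_k(x)=C\Lambda_k\sum_i(1+|x-z_i|/\Lambda_k)^{-8}.
\]
If $\Lambda_k>N$, no skeleton is needed. The loop bounds an area $O(N^2)$, and we take $v_k(x)=C(N^2/r_k)(1+|x|/\Lambda_k)^{-8}$. We truncate $\bar y_k(x)$ to the interval $[-v_k(x),v_k(x)]$, which can only decrease $\mathcal R_k$. In both cases $\sum_x\sqrt{v_k(x)}\lesssim\kappa_k^{30}N/\sqrt{r_k}$. For any integer $m\le k$, the set $U_{km}=\{x:2v_k(x)\ge r_m\}$ thus obeys
\begin{equation}
r_m|U_{km}|\lesssim\kappa_k^{30}N\,2^{-(k-m)/2}.
\label{U}
\end{equation}

We can now sum over all loops, using a chain of successively finer approximations, as in the coarse graining of contours in the random field Ising model \cite{FFS}. For every integer $m$, positive or negative, let $a_m$ be the field whose coefficients in Eq.~(\ref{frame}) are
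\[
\bar y_k+r_m\big[(y_k-\bar y_k)/r_m\big]\quad\text{for }k\ge m,\qquad 0\quad\text{for }k<m .
\]
The square bracket denotes rounding toward zero. Then $a_m=0$ when $r_m\ge CN$, and $a_m\to B$ as $m\to-\infty$.

Let $z_{km}$ be the coefficients of $a_m-a_{m+1}$. For $k>m$ they are $r_m$ times digits $0,\pm1$. For $k=m$ they are $\bar y_m$ plus $r_m$ times integers. In either case the integers vanish outside $U_{km}$. Let $n_{km}$ be the sum of their absolute values. Then $r_mn_{km}\le\mathcal R_k$, and $n_{km}\le|U_{km}|$ for $k>m$. Using the second bound when $k-m>100\log_2\kappa_k$, we obtain
\begin{equation}
\sum_{m\le k}(k-m+1)^2r_mn_{km}\lesssim\mathcal R_k\ln^3\kappa_k+N\kappa_k^{-10}.
\label{digits}
\end{equation}
For $k=m$, each coefficient differs from $y_m$ by at most $\min(r_m,|y_m-\bar y_m|)$. Hence
\begin{equation}
\|z_{mm}\|_1\le\|y_m\|_1+\mathcal R_m,\qquad\|z_{mm}\|^2\le2\|y_m\|^2+2r_m\mathcal R_m .
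\label{first}
\end{equation}

The new data at level $m$ are the skeleton and polygons of scale $m$ and the integers just described. The data of all levels $\ge m$ determine both $a_m$ and $a_{m+1}$. To count the data, note that for $w\le\frac12$ the weights $w^{\|i\|_1}e^{-4w|U|}$, summed over all integer vectors $i$ on a set $U$, total at most one. We use this on $U_{km}$ with $w=\kappa_k^{-40}$. Given the skeleton, the polygon segments are drawn from a set of size $O(\kappa_m^CN/r_m)$, on which we take $w=\kappa_m^{-C-10}$. The new data thereby receive weights $e^{-s_m}$ of total at most one, with
\begin{equation}
r_ms_m\lesssim r_m\sigma_m\ln\kappa_m+\sum_{k\ge m}\Big(r_mn_{km}\ln\kappa_k+N\kappa_k^{-10}2^{-(k-m)/2}\Big).
\label{code}
\end{equation}
Sums over $k$ are always restricted to $k\ge0$, and $\sigma_m=0$ for $m<0$. If $S_m=\sum_{m'\ge m}s_{m'}$, then $e^{-S_m}$ sums to at most one over the data of levels $\ge m$.

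Let $\theta$ be a smooth cutoff that equals one for $|x|\le L/16$ and vanishes for $|x|\ge L/8$. A field of scale $k$ with coefficients $z$, multiplied by $\theta$, is a sum of bumps with $\sum u_b\lesssim\|z\|_1$ and $\sum u_b^2\lesssim\|z\|^2$. The cells have side $r_k$, or side about $L/200$ if that is smaller. For a large constant $P_0$, set
\[
\Theta_m=P_0\kappa_m^{1/20}r_m,\qquad A_m\approx\kappa_m^{1/120},\qquad t_m=(\ln N)^{1/10}+2\ln(|m|+2).
\]
Apply Eq.~(\ref{conc}), in its form for the linear functional $Y$, to $\pm\theta(a_m-a_{m+1})/\Theta_m$. We take $A=A_m$ for $k=m$ and $A=1$ for $k>m$, and combine the scales by H\"older's inequality with weights proportional to $(k-m+1)^{-2}$. For fixed data, the inequalities of Jensen and Chebyshev give
\begin{align*}
|X(\theta a_m)-X(\theta a_{m+1})|\lesssim{}&\Theta_m(S_m+t_m)+\delta(A_m)\|z_{mm}\|_1+\frac{\|z_{mm}\|^2}{P_0r_m}\\
&+\sum_{k>m}(k-m+1)^2r_mn_{km},
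\end{align*}
except with probability $2e^{-S_m-t_m}$. Summing over the data and over $m$, these bounds hold for all loops at once, except with probability $C\exp[-(\ln N)^{1/10}]$.

We add the bounds over the levels at which $a_m\ne a_{m+1}$. Since $\Theta_{m-1}\le\Theta_m/2$, we have $\sum\Theta_mS_m\le2\sum\Theta_ms_m$. The terms $\Theta_mt_m$ with $r_m\le\sqrt N$ total $O(P_0N)$. At the remaining levels $t_m\lesssim\kappa_m^{1/10}$ and $\sigma_m+\sum_kn_{km}\ge1$, so that $\Theta_mt_m\lesssim P_0\kappa_m^{3/20}r_m(\sigma_m+\sum_kn_{km})$. Equations~(\ref{frame}) and (\ref{digits})--(\ref{code}) now give
\begin{equation}
|X(\theta B)-X(0)|\lesssim\frac{E_0}{P_0}+P_0N+\sum_k\delta(A_k)\|y_k\|_1+P_0\sum_k\kappa_k^{1/6}(\mathcal R_k+r_k\sigma_k).
\label{total}
\end{equation}
The terms with $k<J_0$ are at most $N$ times a constant that depends on $P_0$ and $J_0$. By Eq.~(\ref{poly}), the terms with $k\ge J_0$ are at most
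\[
C(E_0+N)\sum_{J\ge J_0}\big[\delta(A_J)+P_0J^{-1/12}\big].
\]
This series, over powers of two, converges. Choosing first $P_0$ and then $J_0$ large bounds the left side of Eq.~(\ref{total}) by $\epsilon E_0+C_\epsilon|\Gamma|-1$.

It remains to remove the cutoff. For a fixed loop let $B'=n-\nabla(\theta\chi)$. The difference $B'-\theta B$ consists of $O(1)$ bumps of side about $L/200$ and size $O(1/L)$. By Eq.~(\ref{conc}), $X(B')-X(\theta B)\to0$ in probability.

Next let $\eta=\chi_L-\theta\chi$. Its gradient is the longitudinal projection of $B'-B$, so $\|\nabla\eta\|^2=O(L^{-3})$ and $\|B_L\|\to\|B\|$. The function $f(t)=Q(\beta+\theta\chi+t\eta)-\frac12t^2\|\nabla\eta\|^2$ is concave. Hence $f(1)-f(0)$ lies between $[f(t)-f(0)]/t$ and $[f(0)-f(-t)]/t$ for $t\ge1$. The mean of $Q$ does not depend on $t$. Its variance is $O(L^3)$, because by Eq.~(\ref{F}) each $\beta_x$ changes it by $O(1)$. Taking $t=L^2$ shows that $X(B_L)-X(B')\to0$ in probability. There are finitely many loops with $|\Gamma|\le N'$ to consider. Equation~(\ref{tilt}) and a sum over dyadic ranges of $|\Gamma|$ therefore complete the proof of Eq.~(\ref{main}).

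The result determines the order of the optimized dislocation energy. Give the line a core energy $e_c>C_{1/2}$ per unit length. With the probability stated in Eq.~(\ref{main}), every long loop near the origin costs at least
\begin{equation}
\Delta E+e_c|\Gamma|\ge\tfrac12E_0+(e_c-C_{1/2})|\Gamma|>0 .
\end{equation}
In particular, consider the loops that run once around a solid torus of radii $R$ and $R/10$ centered at the origin. Every square of side between $R/2$ and $R$ that cuts cleanly through the tube is crossed once on balance. The coarse-grained length is thus at least $cR$, and Eq.~(\ref{length}) gives $E_0\ge cR\ln R$. A lattice circle has $E_0=O(R\ln R)$. With probability tending to one, the least cost over all these shapes is therefore of order $R\ln R$, where $L\to\infty$ is taken before the maximum length. The optimized line tension grows logarithmically, as Fisher predicted.

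The scope of the proof should be kept in mind. It concerns zero temperature and strong pinning at every site. It compares one loop, of arbitrary complexity, with the ground state that has no dislocations. Small loops are expected at rare places for any core energy. We do not control the resulting dilute gas of interacting loops, which Fisher argued only renormalizes the stiffness. Equation~(\ref{main}) thus establishes the energetic criterion for a Bragg glass, but is not a construction of the full phase.

The result suggests a second role for the short length found in Ref.~\cite{brock}. If one lattice site is taken to represent a phase-coherent domain of size $\ell$, the strain stored between $\xi$ and $\ell$ acts as a core energy proportional to $\ln(\ell/\xi)$. This identification is heuristic. With it, the length that suppresses the wings of the x-ray profile also decides whether a phase-only theory can describe its center. Equation~(\ref{main}) says that a finite ratio $\ell/\xi$ is enough to suppress large loops, however large the sample. We have not evaluated $C_{1/2}$, so we cannot say whether the ratio of about $10^2$ measured in Ta-doped NbSe$_3$ is sufficient.

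\begin{thebibliography}{99}
\bibitem{imry} Y. Imry and S.-k. Ma, Phys. Rev. Lett. {\bf 35}, 1399 (1975).
\bibitem{FLR} K. B. Efetov and A. I. Larkin, Sov. Phys. JETP {\bf 45}, 1236 (1977); H. Fukuyama and P. A. Lee, Phys. Rev. B {\bf 17}, 535 (1978); P. A. Lee and T. M. Rice, {\em ibid.} {\bf 19}, 3970 (1979).
\bibitem{brock} J. D. Brock, A. C. Finnefrock, K. L. Ringland, and E. Sweetland, cond-mat/9411123.
\bibitem{bragg} T. Nattermann, Phys. Rev. Lett. {\bf 64}, 2454 (1990); T. Giamarchi and P. Le Doussal, Phys. Rev. B {\bf 52}, 1242 (1995).
\bibitem{rosso} A. Rosso and T. Giamarchi, cond-mat/0305187.
\bibitem{mallayya} K. Mallayya {\em et al.}, arXiv:2207.14795.
\bibitem{zeng} C. Zeng, P. L. Leath, and D. S. Fisher, Phys. Rev. Lett. {\bf 82}, 1935 (1999).
\bibitem{pfeiffer} F. O. Pfeiffer and H. Rieger, cond-mat/9912351.
\bibitem{layers} J. Kierfeld, T. Nattermann, and T. Hwa, Phys. Rev. B {\bf 55}, 626 (1997); D. Carpentier, P. Le Doussal, and T. Giamarchi, cond-mat/9604016.
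\bibitem{fisher} D. S. Fisher, Phys. Rev. Lett. {\bf 78}, 1964 (1997).
\bibitem{gingras} M. J. P. Gingras and D. A. Huse, Phys. Rev. B {\bf 53}, 15193 (1996).
\bibitem{mcnamara} D. McNamara, A. A. Middleton, and C. Zeng, cond-mat/9905058.
\bibitem{garanin} D. A. Garanin, E. M. Chudnovsky, and T. Proctor, arXiv:1311.7211.
\bibitem{dario} P. Dario, M. Harel, and R. Peled, arXiv:2101.01711.
\bibitem{dembin} B. Dembin, D. Elboim, D. Hadas, and R. Peled, arXiv:2401.06768.
\bibitem{tiling} G. C. Shephard, Canad. J. Math. {\bf 26}, 302 (1974); S. Backman, M. Baker, and C. H. Yuen, Forum Math. Sigma {\bf 7}, e45 (2019); R. de Jong and F. Shokrieh, arXiv:1810.02639.
\bibitem{wilson} D. B. Wilson, in {\em Proc. 28th ACM Symposium on Theory of Computing} (1996), p. 296.
\bibitem{LP} R. Lyons and Y. Peres, {\em Probability on Trees and Networks} (Cambridge, 2016), Chap. 4.
\bibitem{LL} G. F. Lawler and V. Limic, {\em Random Walk: A Modern Introduction} (Cambridge, 2010), Chaps. 6 and 9.
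\bibitem{feder} T. Feder and M. Mihail, in {\em Proc. 24th ACM Symposium on Theory of Computing} (1992), p. 26.
\bibitem{kassel} A. Kassel and R. Kenyon, Ann. Probab. {\bf 45}, 932 (2017).
\bibitem{LPS} R. Lyons, Y. Peres, and O. Schramm, math/0107055.
\bibitem{schramm} O. Schramm, Israel J. Math. {\bf 118}, 221 (2000).
\bibitem{sapo} A. Sapozhnikov and D. Shiraishi, Probab. Theory Relat. Fields {\bf 172}, 615 (2018).
\bibitem{frazier} M. Frazier and B. Jawerth, Indiana Univ. Math. J. {\bf 34}, 777 (1985).
\bibitem{jerrard} R. L. Jerrard and H. M. Soner, Calc. Var. Partial Differ. Equ. {\bf 14}, 151 (2002).
\bibitem{shor} T. Leighton and P. Shor, Combinatorica {\bf 9}, 161 (1989); J. Ding and M. Wirth, Duke Math. J. {\bf 172}, 1781 (2023).
\bibitem{FFS} D. S. Fisher, J. Fr\"ohlich, and T. Spencer, J. Stat. Phys. {\bf 34}, 863 (1984).
\end{thebibliography}
\end{document}
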